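\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remarks}[Theorem]{Remarks}

\begin{document}
\title{A mean field limit for the Vlasov--Poisson system\\ from initial data of bounded entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We derive the three-dimensional Vlasov--Poisson system, repulsive or attractive, from $N$ particles with a cut-off $N^{-\delta}$, $\delta<1/3$, without assuming initial independence. The limit holds on every bounded time interval as soon as the initial empirical measures converge and the initial laws have bounded entropy per particle. This is optimal: no divergent bound on the entropy per particle suffices. For independent particles, the probability of a given error is exponentially small in $N$, with Gaussian dependence on the error up to a subpolynomial factor.
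\end{abstract}

\section{Introduction}

This paper concerns the passage from $N$ Newtonian particles in $\R^3$ to the Vlasov--Poisson system
\begin{equation}\label{VP}
\partial_tf+p\cdot\nabla_qf+(k*\rho_t)\cdot\nabla_pf=0,\qquad
k(q)=\sigma\frac{q}{|q|^3},\qquad \rho_t=\int f_t\dd p .
\end{equation}
The sign $\sigma=+1$ gives a plasma and $\sigma=-1$ a self-gravitating system. We ask how much randomness the initial configuration must have for its empirical measure to follow a solution of \eqref{VP}.

\subsection{Previous results}

For Lipschitz forces no randomness is needed. By the theorems of Braun and Hepp \cite{BH} and Dobrushin \cite{Do}, empirical measures that converge at time zero converge at all later times.

For singular forces much more is assumed. Hauray and Jabin \cite{HJ} and Boers and Pickl \cite{BP} treat independent or quantitatively well-prepared data below the Coulomb singularity. For the Coulomb force cut off at distance $N^{-\delta}$, Lazarovici \cite{La} requires the initial Wasserstein error to be smaller than a power of the cut-off, which independent samples achieve for $\delta<1/15$. Lazarovici and Pickl \cite{LP} reach every $\delta<1/3$. They show that, for independent data, all trajectories stay close to mean field trajectories outside an event of probability $O(N^{-\beta})$, for every $\beta$.

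Later work has reduced the cut-off while keeping independence. Gra\ss\ \cite{Gr} obtained $\delta<7/18$, and Feistl-Held and Pickl \cite{FP} obtained $\delta<5/12$. He and Lin \cite{HL1,HL2} recently removed the cut-off, for both signs, for independent samples of a smooth compactly supported density on an explicit short time interval. Duality and approximate Liouville flows give limits without cut-off for a range of weaker singularities, including the planar Coulomb force \cite{BDJ,DJ1,DJ2}.

A failure probability $e^{-x}$ under a product law transfers to laws of relative entropy $o(x)$. Thus the theorem of \cite{LP}, as stated, extends to entropy $O(\log N)$, whereas the natural scale in statistical mechanics is $N$. Jabin and Wang \cite{JW} handle relative entropy $o(N)$ for bounded forces. Fournier, Hauray and Mischler \cite{FHM} handle chaotic data of entropy $O(N)$ for the planar vortex model with noise. We know of no result on either scale for deterministic three-dimensional Coulomb particles with a polynomially small cut-off.

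Here we prove the mean field limit for chaotic data of entropy $O(N)$, in the whole range $\delta<1/3$ of \cite{LP} and for arbitrary times, and we show that $O(N)$ cannot be enlarged. The improvement concerns the initial data and the probabilities. We do not reduce the cut-off.

On this scale a small fraction of the particles may form dense clumps, and we make no attempt to control them. We show that every possible history of the field can be imitated, along most trajectories, by about $N^{3\delta}$ instantaneous kicks. There are only $e^{o(N)}$ sequences of kicks, so a union bound removes the dependence between the particles and their own field.

The kicks are chosen by Maurey's empirical method \cite{Pi}. The use of an approximating family of size $e^{o(N)}$ is in the spirit of Chatterjee and Dembo \cite{CD}. From \cite{La,LP} we take the observation that a second-order equation feels only the square root of a Lipschitz constant; see also \cite{Ia}. The comparison of two trajectories in Section~\ref{sec:qual} follows ideas of Crippa and De Lellis \cite{CDL} and of Bohun, Bouchut and Crippa \cite{BBC}.

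\section{The microscopic model}

Fix $T>0$ and $0<\delta<1/3$, and write $\eps=N^{-\delta}$. The regularized force $k^N:\R^3\to\R^3$ may be any function with
\[
k^N(0)=0,\qquad k^N(q)=k(q)\ \text{ for }|q|\ge\eps,\qquad \operatorname{Lip}(k^N)\le C_0\eps^{-3}.
\]
An example is the kernel $\sigma q/\max\{|q|,\eps\}^3$ of \cite{LP}. Put $l(q)=(|q|+\eps)^{-3}$. For $|\xi|\le\eps$ we have
\begin{equation}\label{kernel}
\begin{gathered}
|k^N(q)|\le C(|q|+\eps)^{-2},\qquad |k^N(q)|^2\le C\eps^{-1}l(q),\\
|k^N(q+\xi)-k^N(q)|\le C\,l(q)|\xi|,\qquad l(q+\xi)\le8\,l(q).
\end{gathered}
\end{equation}
Given $Z=(z_1,\dots,z_N)\in\R^{6N}$, the trajectories $z_i(t)=(q_i(t),p_i(t))$ solve
\[
\dot q_i=p_i,\qquad \dot p_i=\frac1N\sum_{j=1}^Nk^N(q_i-q_j),\qquad z_i(0)=z_i .
\]
Their empirical measures in phase space and in space are
\[
\mu_t=\frac1N\sum_i\delta_{z_i(t)},\qquad \nu_t=\frac1N\sum_i\delta_{q_i(t)} .
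\]

\subsection{Test particles}

The configuration $Z$ also determines a flow on all of $\R^6$. For $z=(q,p)$ let $(Q_t(z),P_t(z))$ solve
\[
\dot Q_t=P_t,\qquad \dot P_t=k^N*\nu_t(Q_t),\qquad (Q_0,P_0)=z .
\]
The vector field is Lipschitz and divergence free, so each map $(Q_t,P_t)$ is a bijection preserving Lebesgue measure. By uniqueness, $z_i(t)=(Q_t,P_t)(z_i)$.

\section{Regular solutions and basic estimates}

\begin{Definition}
A probability density $g$ on $\R^6$ is \emph{admissible} if $g(q,p)\le\vartheta(|p|)$ for a bounded nonincreasing function $\vartheta$ with $\int_{\R^3}\vartheta(|p|)\dd p<\infty$. A solution $f$ of \eqref{VP} on $[0,T]$ is \emph{regular} if $f_0$ is admissible, $\sup_t\|\rho_t\|_\infty<\infty$, and $f_t$ is the image of $f_0$ under the flow $\varphi_t=(\bar Q_t,\bar P_t)$ of the force $E_t=k*\rho_t$.
\end{Definition}

No smoothness is required. Admissibility is the explicit sufficient criterion of \cite[Lemma 3.3]{LP} for the somewhat more general condition of Lions and Perthame. We recall the existence theory.

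\begin{Theorem}[\cite{LiP,Lo,Pf,Sc}]\label{exist}
If $f_0$ is admissible and $\int|p|^mf_0<\infty$ for some $m>6$, there is a unique regular solution on every interval $[0,T]$. If $f_0\in C^1_c$, the solution is classical and defined for all $t\in\R$, with $f_t\in C^1_c$, and it conserves
\[
\int|p|^2f_t\dd z+\sigma\iint\frac{\rho_t(x)\rho_t(x')}{|x-x'|}\dd x\dd x' .
\]
\end{Theorem}

From now on $f$ is a regular solution. Constants may depend on $f,T,\delta,C_0$, on fixed exponents and on fixed admissible densities, but never on $N$ or $Z$. We identify densities with measures and write $\mu(\Theta)=\int\Theta\dd\mu$. For $w:\R^3\to[0,\infty)$ put
\[
[w]=\int_{|q|\le1}w\dd q+\sup_{|q|\ge1}w .
\]

\begin{Lemma}\label{density}
Let $g$ be admissible, $R>0$, and let $(Q,P)$ be a bijection of $\R^6$ preserving Lebesgue measure. The image of $g\one_{\{|P-p|\le R\}}$ under $Q$ has a density bounded by a constant $C(g,R)$. In particular, for every $x\in\R^3$,
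\[
\int w(Q-x)\one_{\{|P-p|\le R\}}\dd g\le C[w].
\]
\end{Lemma}

\begin{proof}
The image under $(Q,P)$ has density at most $\vartheta((|P|-R)_+)$, which is integrable in $P$. Its total mass is at most one.
\end{proof}

Let $\omega(x)=x(1+\log(1/x))$ for $0\le x\le1$ and $\omega(x)=1$ for $x\ge1$. This function is nondecreasing, concave and subadditive.

\begin{Lemma}\label{loglip}
If $h\ge0$ and $\|h\|_1+\|h\|_\infty\le C$, then
\[
\int|k(q-x)-k(q-x')|h(q)\dd q\le C\omega(|x-x'|),\qquad \int|k^N-k|(q-x)h(q)\dd q\le C\eps .
\]
Moreover $E$ is bounded and $|E_t(q)-E_t(q')|\le C\omega(|q-q'|)$.
\end{Lemma}

\begin{proof}
We have $\int|k(q-x)|h\dd q\le C$. This bounds $E$ and settles the case $r:=|x-x'|\ge1$. If $r\le1$, the ball $|q-x|\le2r$ contributes $Cr$, and outside it the difference of the kernels is at most $Cr|q-x|^{-3}$. The same argument applies to $E$. Finally, $\|k^N-k\|_1\le C\eps$.
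\end{proof}

We fix $R=T\|E\|_\infty+2$. The symbol $\Omega$ stands for a function of the form
\[
\Omega(x)=Cx\exp\Bigl(C\sqrt{\log_+(1/x)}\Bigr),\qquad C\ge2,
\]
where $C$ may grow from line to line. Thus $\Omega(x)=x^{1-o(1)}$ as $x\to0$. The ratio $\Omega(x)/x$ is nonincreasing, and $\Omega(x)\le C'(1+x/\alpha)\Omega(\alpha)$ for all $x,\alpha>0$. Hence, up to enlarging $C$, such functions are increasing, satisfy Jensen's inequality for concave functions, and are closed under composition. They also dominate $\omega$.

\begin{Lemma}\label{gronwall}
Let $X,V\ge0$ be bounded measurable functions on an interval $[0,t_*]\subset[0,T]$.
\begin{enumerate}
\item[(a)] Let $\lambda$ be a positive measure of mass at most $A$, where $A\ge1$. If
\[
X(t)\le\alpha+\int_0^tV\dd s,\qquad V(t)\le\alpha+\int_{[0,t]}X\dd\lambda,
\]
then $X+V\le C\alpha e^{C\sqrt A}$.
\item[(b)] If $0<\alpha\le1$ and $V(t)\le C\alpha+C\int_0^t\bigl(V(s)+\omega(\int_0^sV)\bigr)\dd s$, then $V\le\Omega(\alpha)$.
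\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We iterate $X(t)\le(1+T)\alpha+\int_{[0,t)}(t-s)X(s)\dd\lambda(s)$. The $n$-th term is an integral over $n$ strictly ordered times, a set of measure at most $A^n/n!$. The product of the $n$ time gaps is at most $(T/n)^n\le T^n/n!$. Therefore
\[
X\le(1+T)\alpha\sum_{n\ge0}\frac{(TA)^n}{(n!)^2}\le(1+T)\alpha e^{2\sqrt{TA}},
\]
and $V\le\alpha+A\sup X$.

(b) The tangent to $\omega$ at $\alpha$ gives $\omega(x)\le\alpha+x\log(1/\alpha)$. With $X(t)=\int_0^tV$, the usual Gronwall lemma then yields $V(t)\le C\alpha+C\log(1/\alpha)\int_0^tX$. Now apply (a).
\end{proof}

Applying (b) to $V=|\bar P_t(z)-\bar P_t(z')|$ with $\alpha=\omega(|z-z'|)$, for $|z-z'|\le1$, we get
\begin{equation}\label{modulus}
1\wedge|\varphi_t(z)-\varphi_t(z')|\le\Omega(1\wedge|z-z'|)\qquad\text{for all }z,z'\text{ and }t\le T.
\end{equation}

\section{Statement of the results}

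Let $d$ be the Wasserstein distance with cost $1\wedge|z-z'|$. It metrizes weak convergence of probability measures. We measure the error of both the distribution and the labelled trajectories by
\[
D^N(Z)=\sup_{t\le T}d(\mu_t,f_t)+\frac1N\sum_{i=1}^N\Bigl(1\wedge\sup_{t\le T}|z_i(t)-\varphi_t(z_i)|\Bigr).
\]
Relative entropy is denoted by $H(F|G)=\int\log(\mathrm dF/\mathrm dG)\dd F$.

\begin{Theorem}[Mean field limit]\label{main}
Let $0<\delta<1/3$, let $f$ be a regular solution on $[0,T]$, and let $g$ be any admissible density. For all $\eta>0$ and $L>0$ there is $\theta>0$ such that, for all large $N$,
\[
g^{\otimes N}\bigl\{Z:\ d(\mu_0,f_0)\le\theta,\ \ D^N(Z)>\eta\bigr\}\le e^{-LN}.
\]
\end{Theorem}

In other words, Dobrushin's conclusion holds outside a superexponentially small set of configurations.

\begin{Corollary}[Propagation of chaos]\label{chaos}
Let $F^N$ be probability measures on $\R^{6N}$ with
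\[
\sup_N\frac1NH(F^N|g^{\otimes N})<\infty
\]
for some admissible $g$. If $d(\mu_0,f_0)\to0$ in $F^N$-probability, then $D^N\to0$ in $F^N$-probability. If the $F^N$ are symmetric, the $j$-particle marginals at time $t\le T$ converge weakly to $f_t^{\otimes j}$ for every $j$.
\end{Corollary}

\begin{proof}
The entropy inequality gives $F(A)\log(1/G(A))\le H(F|G)+\log2$. Apply it to the event in Theorem~\ref{main} to get $\limsup_NF^N(D^N>\eta)\le C/L$, and let $L\to\infty$. For the marginals use \cite[Prop.~2.2]{Sz}.
\end{proof}

Taking $g$ Gaussian, it suffices that $\int F^N\log F^N\le CN$ and $\int|Z|^2\dd F^N\le CN$. No rate of initial convergence is needed.

\begin{Corollary}[Large deviations]
Let $f$ and $g$ be as in Theorem~\ref{main}, and let $(h_t)_{t\le T}$ be a continuous path of probability measures with $h_0=f_0$. Then
\[
\lim_{\eta\to0}\limsup_{N\to\infty}\frac1N\log g^{\otimes N}\Bigl\{\sup_{t\le T}d(\mu_t,h_t)\le\eta\Bigr\}
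=\begin{cases}-H(f_0|g)&\text{if }h=f,\\-\infty&\text{otherwise,}\end{cases}
\]
and the same holds with $\liminf$.
\end{Corollary}

\begin{proof}
If $h\ne f$, then for each $L$ and all small $\eta$ the event lies in an exceptional event of Theorem~\ref{main}. If $h=f$, the upper bound is Sanov's theorem at time zero. For the lower bound we may assume $H(f_0|g)<L$. The probability is at least $g^{\otimes N}\{d(\mu_0,f_0)\le\theta\}-e^{-LN}$, and Sanov's theorem applies again.
\end{proof}

The next result is quantitative.

\begin{Theorem}[Stability with exponential probability]\label{rate}
Let $0<\delta<1/3$, let $f$ be a regular solution with $\int|z|^2f_0<\infty$, and let $0<\gamma<\min\{\delta,1-3\delta\}$. There is $\Omega$ such that, for all large $N$ and all $\theta\in[N^{-\gamma},1]$,
\begin{equation}\label{dobrushin}
D^N(Z)\le\Omega\bigl(d(\mu_0,f_0)+\theta\bigr)
\end{equation}
on a set of $f_0^{\otimes N}$-probability at least $1-e^{-N\theta}$. Inequality \eqref{dobrushin} also holds for every configuration obtained from one in this set by changing at most $\theta N$ particles arbitrarily.
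\end{Theorem}

\begin{Corollary}\label{conc}
If in addition $\gamma\le1/6$, then for all large $N$
\begin{equation}\label{tail}
f_0^{\otimes N}\{D^N>\Omega(x)\}\le2e^{-Nx^2}\qquad\text{for all }x\ge N^{-\gamma},
\end{equation}
and every initial law $F^N$ satisfies
\begin{equation}\label{entropic}
\int D^N\dd F^N\le\Omega\Bigl(N^{-\gamma}+\sqrt{H(F^N|f_0^{\otimes N})/N}\Bigr).
\end{equation}
\end{Corollary}

\begin{proof}
Since $D^N\le2$, we may assume $x\le1$. Under $f_0^{\otimes N}$, a finite second moment gives $\E\,d(\mu_0,f_0)\le CN^{-1/6}$ \cite[Theorem 1]{FG}. By the bounded differences inequality, $d(\mu_0,f_0)$ exceeds its mean by $x$ with probability at most $e^{-2Nx^2}$. Taking $\theta=x$ in \eqref{dobrushin} proves \eqref{tail}.

Let $X(Z)$ be the least $x\ge N^{-\gamma}$ with $D^N\le\Omega(x)$. Integrating \eqref{tail} gives $\E e^{NX^2/2}\le e^{N^{1-2\gamma}/2}+2$. The variational formula for relative entropy yields
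\[
\frac N2\int X^2\dd F^N\le H(F^N|f_0^{\otimes N})+\frac12N^{1-2\gamma}+2 .
\]
Since $D^N\le\Omega(X)$, Jensen's inequality gives \eqref{entropic}.
\end{proof}

Finally, the entropy hypothesis in Corollary~\ref{chaos} is optimal.

\begin{Theorem}[Failure beyond bounded entropy]\label{sharp}
Let $\sigma=\pm1$ and $0<\delta<1/3$, let $g$ be the standard Gaussian, and let $L_N\to\infty$. There are a classical solution $f$ with $f_0\in C^1_c$, numbers $t,c>0$, and symmetric laws $F^N$ with $H(F^N|g^{\otimes N})\le L_NN$ for large $N$, such that $d(\mu_0,f_0)\to0$ in $F^N$-probability but
\[
F^N\{d(\mu_t,f_t)\ge c\}\to1 .
\]
\end{Theorem}

\begin{Remarks}\mbox{}
\begin{enumerate}
\item For a fixed error, \eqref{tail} gives a probability $e^{-cN}$. The bound in \cite[Theorem 4.4]{LP} is polynomial in $N$. The exponent $Nx^2$ is optimal for errors of size $x$, as one sees at time zero from a single Lipschitz test function.
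\item The quantity $D^N$ averages over the particles. The maximum over the particles, which \cite{LP} controls for independent data, is not estimated here.
\item Theorems~\ref{main} and~\ref{rate} use only the bounds $|k|\le C|q|^{-2}$ and $|\nabla k|\le C|q|^{-3}$ on the limiting kernel. They use neither its sign nor conservation of energy.
\end{enumerate}
\end{Remarks}

\section{Two measures of deviation}

For $z\in\R^6$ define
\[
u_t(z)=1\wedge\sup_{s\le t}|P_s(z)-\bar P_s(z)|,\qquad a(t)=f_0(u_t),\qquad a_N(t)=\mu_0(u_t).
\]
Let $T_z$ be the first time at which $u_t(z)=1$, or $T$ if there is none. For $s\le T_z$ we have $|P_s-p|\le R-1$.

We wish to bound $a_N$, the mean deviation of the true particles. The mean deviation $a$ of the test particles is easier to estimate, because Lemma~\ref{density} applies to them whatever the field may be. The next proposition shows that it suffices to compare the two.

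\begin{Proposition}\label{stability}
The function $a$ is Lipschitz, uniformly in $N$ and $Z$. If
\begin{equation}\label{compare}
a_N(t)\le3a(t)+\alpha\qquad\text{for all }t\le T,
\end{equation}
then $D^N(Z)\le\Omega\bigl(\alpha+\eps+d(\mu_0,f_0)\bigr)$.
\end{Proposition}

\begin{proof}
For $t'\le t$,
\[
u_t-u_{t'}\le\int_{t'}^t\one_{\{s<T_z\}}\Bigl(|k^N*\nu_s-E_s|(Q_s)+C\omega(|Q_s-\bar Q_s|)\Bigr)\dd s .
\]
Write $d_0=d(\mu_0,f_0)$ and let $\pi$ be an optimal coupling of $\mu_0$ and $f_0$. Its image under $(z,z')\mapsto(Q_s(z),\bar Q_s(z'))$ couples $\nu_s$ and $\rho_s$. Lemmas~\ref{density} and~\ref{loglip} give
\[
\int\one_{\{s<T_z\}}|k^N*\nu_s-E_s|(Q_s)\dd f_0\le C\eps+C\int\omega(|Q_s(z)-\bar Q_s(z')|)\dd\pi .
\]
Since $\omega\le1$, this proves that $a$ is Lipschitz. By subadditivity and \eqref{modulus}, the last integral is at most $\mu_0(\omega(|Q_s-\bar Q_s|))+\Omega(d_0)$.

Distinguishing the cases $u_s=1$ and $u_s<1$, we see that
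\[
\omega(|Q_s-\bar Q_s|)\le u_s+\omega\Bigl(\int_0^su_{s'}\dd s'\Bigr).
\]
Put $V=a+a_N$, so that $V\le4a+\alpha$. Jensen's inequality now gives
\[
V(t)\le\alpha+C\eps+\Omega(d_0)+C\int_0^t\Bigl(V(s)+\omega\Bigl(\int_0^sV\Bigr)\Bigr)\dd s .
\]
Hence $V\le\Omega(\alpha+\eps+d_0)$, by Lemma~\ref{gronwall}(b) or by the trivial bound $V\le2$. The second term of $D^N$ is at most $(1+T)a_N(T)$. By \eqref{modulus}, the first term is at most the second plus $\Omega(d_0)$.
\end{proof}

For a fixed function $u_t$, \eqref{compare} would be a law of large numbers. The difficulty is that $u_t$ depends on $Z$.

\section{Sampling the field}\label{sec:sampling}

Fix $\beta>0$ with $3\delta+3\beta<1$, and put
\[
M=\lceil\eps^{-3}N^{3\beta}\rceil,\qquad \tau=T/M,\qquad t_n=n\tau,\qquad \Lambda=(\log N)^{3/2}.
\]
Let $\Gamma$ consist of the points of $N^{-1}\mathbb Z^3\cap[-N,N]^3$ and an extra point $\infty$. Every kernel evaluated at $q-\infty$ is taken to be zero. For $|x|\le N$ let $\hat x$ be a measurably chosen nearest point of $\Gamma$, and for $|x|>N$ let $\hat x=\infty$. Note that
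\begin{equation}\label{count}
\log|\Gamma^M|\le CM\log N=o(N).
\end{equation}

Each $y\in\Gamma^M$ defines a \emph{kicked flow} by
\[
Q^y_t=q+\int_0^tP^y_s\dd s,\qquad P^y_t=p+\sum_{1\le n\le t/\tau}\tau\,k^N(Q^y_{t_n}-y_n).
\]
It is a composition of shears and therefore preserves Lebesgue measure. Set $u^y_t=1\wedge\sup_{s\le t}|P^y_s-\bar P_s|$.

A \emph{weight} is a continuous function $w$ on $\R^3$ with
\[
l/\Lambda\le w\le3l,\qquad w(q+\xi)\le8w(q)\quad\text{for }|\xi|\le\eps .
\]
Given a weight and $y,y'\in\Gamma^M$, let $B(y,y')$ be the set of $z\in\R^6$ for which
\[
|z|>\frac1\eps\qquad\text{or}\qquad
\sum_{n=1}^M\tau\,w(Q^y_{t_n}-y'_n)\,\one_{\{|P^y_{t_n}-p|\le R\}}\ge\frac1{128}.
\]
For given $y,y'$, none of these objects depends on $Z$. The following statement is deterministic.

\begin{Proposition}\label{sampling}
For all large $N$ the following holds. Let $Z$ be any configuration, $t\le T$, and $w$ a weight. Let $(\nu'_s)_{s\le t}$ be a measurable family of measures with
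\[
0\le\nu'_s\le\nu_s,\qquad l*(\nu_s-\nu'_s)\le\Lambda\ \text{ on }\R^3 .
\]
Put
\[
m=\int_0^t\nu'_s(\R^3)\dd s,\qquad W(z)=\int_0^{t\wedge T_z}w*\nu'_s(Q_s(z))\dd s .
\]
Then there are $y,y'\in\Gamma^M$ and a Borel set $G$, containing $z_1,\dots,z_N$ and satisfying $f_0(G^c)\le1/N$, such that $B=B(y,y')$ has the following properties.
\begin{enumerate}
\item[(i)] For $z\in G\setminus B$ we have $W(z)<1$, $|u^y_t(z)-u_t(z)|\le\eps$, and
\begin{equation}\label{shadow}
|Q^y_s-Q_s|+|P^y_s-P_s|\le\eps/2\qquad\text{for }s\le t\wedge T_z .
\end{equation}
\item[(ii)] For every admissible $g$ we have $g(B)\le C(g)\,m\,[w]+g(|z|>1/\eps)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Set $\nu'_s=0$ for $s>t$. Draw all the points $y_n,y'_n$ independently. The law of $y_n$ is the image of $\tau^{-1}\int_{t_{n-1}}^{t_n}\nu_s\dd s$ under $x\mapsto\hat x$. The law of $y'_n$ is defined in the same way from $\nu'$, with the missing mass placed at $\infty$. In this proof, probabilities refer to this draw.

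\emph{Step 1: one trajectory.} Fix $z$ with $|z|\le1/\eps$. Let $\zeta\le t\wedge T_z$ be the largest time with
\[
W_\zeta:=\int_0^\zeta w*\nu'_s(Q_s)\dd s\le1 .
\]
Neither $\zeta$ nor the path $Q$ is random. On $[0,\zeta]$ we have $|Q_s|+|P_s|\le C/\eps$. Since $l\le\Lambda w$,
\begin{equation}\label{budget}
\int_0^\zeta l*\nu_s(Q_s)\dd s\le(T+1)\Lambda .
\end{equation}
With $n_*=\lfloor\zeta/\tau\rfloor$ and $n\le n_*$, consider the sums of independent terms
\begin{gather*}
S_n=\sum_{j=1}^n\tau\,k^N(Q_{t_j}-y_j),\\
S'=\sum_{j=1}^{n_*}\tau\,l(Q_{t_j}-y_j),\qquad
S''=\sum_{j=1}^{n_*}\tau\,w(Q_{t_j}-y'_j).
\end{gather*}
Let $j\le n_*$ and $s\in[t_{j-1},t_j]$. If $|x|\le N$, the vectors $Q_{t_j}-\hat x$ and $Q_s-x$ differ by at most $C\tau/\eps+1/N\le\eps N^{-3\beta}$. If $|x|>N$, all three kernels are $O(N^{-2})$ at $Q_s-x$. Using \eqref{kernel}, \eqref{budget} and $\tau\eps^{-3}\le TN^{-3\beta}$, we obtain
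\begin{gather*}
|\E S_n-(P_{t_n}-p)|\le C\Lambda\eps N^{-3\beta},\\
\E S'\le C\Lambda,\qquad W_\zeta/8-CN^{-3\beta}\le\E S''\le8 .
\end{gather*}

Each summand of $S_n/\eps$, $S'$ and $S''$ is bounded by $C\tau\eps^{-3}\le CN^{-3\beta}$. Each of these sums has variance at most $CN^{-3\beta}\Lambda$; for $S_n/\eps$ this uses $|k^N|^2\le Cl/\eps$. Call $z$ \emph{well sampled} if $S'$, $S''$ and all $S_n/\eps$ with $n\le n_*$ lie within $N^{-\beta}$ of their means. By Bernstein's inequality, this fails with probability at most
\[
CM\exp(-cN^\beta/\Lambda)\le N^{-3}.
\]

\emph{Step 2: choice of the sample.} Let $G$ consist of the well sampled points and the points with $|z|>1/\eps$. By Fubini's theorem,
\[
\E\bigl[f_0(G^c)+\#\{i:z_i\notin G\}\bigr]\le2N^{-2}.
\]
Hence, with probability at least $1-2/N$, the set $G$ contains every $z_i$ and $f_0(G^c)\le1/N$. The variable $\tau\,\#\{n:y'_n\ne\infty\}$ has mean at most $m$, so it is at most $2m$ with probability at least $1/2$. We fix a draw with all these properties. Markov's inequality and Lemma~\ref{density}, applied to the kicked flow, give (ii).

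\emph{Step 3: comparison of the flows.} Let $z\in G\setminus B$, so that $z$ is well sampled. For $s\le\zeta$ and $n=\lfloor s/\tau\rfloor$,
\begin{align*}
P^y_s-P_s={}&\sum_{j=1}^n\tau\bigl(k^N(Q^y_{t_j}-y_j)-k^N(Q_{t_j}-y_j)\bigr)\\
&+\bigl(S_n-(P_{t_n}-p)\bigr)-(P_s-P_{t_n}).
\end{align*}
The second line is bounded by $C\eps N^{-\beta}+C\tau\eps^{-2}\le C\eps N^{-\beta}$. Thus, as long as $|Q^y-Q|\le\eps$,
\[
|P^y_s-P_s|\le C\eps N^{-\beta}+C\sum_{j=1}^n\tau\,l(Q_{t_j}-y_j)\,|Q^y_{t_j}-Q_{t_j}| .
\]
Since $S'\le C\Lambda$, Lemma~\ref{gronwall}(a) gives, for large $N$,
\[
|Q^y_s-Q_s|+|P^y_s-P_s|\le C\eps N^{-\beta}e^{C(\log N)^{3/4}}\le\eps/2 .
\]
As $Q^y-Q$ is continuous, this holds on all of $[0,\zeta]$. In particular $|P^y_s-p|\le R$ there.

If $W_\zeta=1$, then $S''\ge1/16$, and the sum defining $B$ is at least $S''/8\ge1/128$. This contradicts $z\notin B$. Therefore $W_\zeta<1$ and $\zeta=t\wedge T_z$, which proves $W(z)<1$ and \eqref{shadow}. If $T_z\ge t$, the bound on $|u^y_t-u_t|$ follows at once. If $T_z<t$, then $u_t=1$, and \eqref{shadow} at time $T_z$ gives $u^y_t\ge1-\eps$.
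\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:qual}

We show that $u_t$ varies little at a fixed small scale $r$, outside one of the sets $B(y,y')$. Since there are few such sets, they will contain few particles.

Let $r\in(0,1/e)$ be small and independent of $N$, and take $N$ so large that $\eps\le r$. Put
\begin{gather*}
\Lambda_r=(\log(1/r))^{3/2},\qquad l_r(q)=\frac1{(|q|+r)^3},\qquad h_r(q)=\frac r{(|q|+\eps)^2(|q|+r)},\\
w=\frac l\Lambda+\frac{l_r}{\Lambda_r}+\frac{h_r}{\sqrt r}.
\end{gather*}
Then $w$ is a weight. From $[l]\le C\log N$, $[l_r]\le C\log(1/r)$ and $[h_r]\le Cr\log(1/r)$ we get $[w]\le C(\log(1/r))^{-1/2}$.

Apply Proposition~\ref{sampling} with $t=T$ and $\nu'=\nu$. For large $N$ and every $Z$, the resulting set $B$ satisfies
\[
f_0(B)+g(B)\le b,\qquad b:=C_1(\log(1/r))^{-1/2},
\]
where $C_1$ does not depend on $r$. We take $r$ so small that $b<1$.

\begin{Lemma}\label{lusin}
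If $z,z'\in G\setminus B$ and $|z-z'|\le r$, then $|u_t(z)-u_t(z')|\le Cr^{1/3}$ for all $t\le T$.
\end{Lemma}

\begin{proof}
For all $x,x'\in\R^3$,
\[
|k^N(x)-k^N(x')|\le C|x-x'|\bigl(l_r(x)+l_r(x')\bigr)+C\bigl(h_r(x)+h_r(x')\bigr).
\]
To see this, assume $|x|\le|x'|$. If $|x|\le r$, both values of $k^N$ are bounded by $C(|x|+\eps)^{-2}\le Ch_r(x)$. If $|x|>r$, the left side equals $|k(x)-k(x')|\le C|x-x'||x|^{-3}$.

Integrate this inequality against $\nu_s$ along the two trajectories, up to time $t_*=T_z\wedge T_{z'}$. Since $W(z),W(z')<1$, Lemma~\ref{gronwall}(a) applies with $\alpha=C\sqrt r$ and $A=C\Lambda_r$. On $[0,t_*]$ the two trajectories therefore differ by at most $C\sqrt r\,e^{C\sqrt{\Lambda_r}}\le Cr^{1/3}$. By \eqref{modulus}, the same bound holds for the mean field trajectories when $r$ is small. This proves the claim for $t\le t_*$. If $t_*<T$, one of $u_{t_*}(z),u_{t_*}(z')$ equals one. Since $u_t$ is nondecreasing and at most one, the claim persists for $t>t_*$.
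\end{proof}

An optimal coupling of $\mu_0$ and $f_0$ gives mass at most $d(\mu_0,f_0)/r$ to the set $\{|z-z'|>r\}$. Lemma~\ref{lusin} therefore implies
\begin{equation}\label{qualcompare}
a_N(t)\le a(t)+Cr^{1/3}+\frac{d(\mu_0,f_0)}r+\mu_0(B)+b+\frac1N\qquad(t\le T).
\end{equation}

It remains to bound $\mu_0(B)$. Put $\kappa=(L+2)/\log(1/b)$. For a fixed set $B'$ with $g(B')\le b$,
\[
g^{\otimes N}\{\mu_0(B')\ge\kappa\}\le2^Nb^{\kappa N}\le e^{-(L+1)N}.
\]
By \eqref{count} there are $e^{o(N)}$ sets $B(y,y')$. Outside an event of probability at most $e^{-LN}$, all of them with $g$-measure at most $b$ have $\mu_0$-measure at most $\kappa$. This includes the set $B$ selected by $Z$.

If also $d(\mu_0,f_0)\le\theta:=r^2$, then \eqref{qualcompare} and Proposition~\ref{stability} give
\[
D^N\le\Omega\bigl(r^{1/3}+b+\kappa\bigr),
\]
with $\Omega$ independent of $r$. The right side tends to zero with $r$. Choosing $r$ so that it is at most $\eta$ completes the proof.\qed

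\section{Proof of Theorem \ref{rate}}

To obtain polynomial rates, we now let $\nu'$ contain only the excess mass of overcrowded cubes.

Choose $\beta>0$ with $3\delta+3\beta<1-\gamma$, and use the weight $w=l/\Lambda$, so that $[w]\le C(\log N)^{-1/2}$. Partition $\R^3$ into a grid of cubes of side $\eps$. Let $\mathcal F$ consist of the functions
\[
\one_{B(y,y')},\qquad u^y_{t_n},\qquad \one_{\{Q^y_{t_n}\in U,\ |P^y_{t_n}-p|\le R\}},
\]
where $y,y'\in\Gamma^M$, $0\le n\le M$, and $U$ is a union of at most $27\eps^{-3}$ cubes contained in $[-N,N]^3$. These functions take values in $[0,1]$, and $\log|\mathcal F|\le CM\log N\le N\theta$ for large $N$.

For $0\le\Theta\le1$ we have $f_0(e^\Theta)\le e^{2f_0(\Theta)}$. By Markov's inequality and a union bound, with probability at least $1-e^{-N\theta}$ we have $\mu_0(\Theta)\le2f_0(\Theta)+2\theta$ for all $\Theta\in\mathcal F$. After changing at most $\theta N$ particles we still have
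\begin{equation}\label{LLN}
\mu_0(\Theta)\le2f_0(\Theta)+3\theta\qquad\text{for all }\Theta\in\mathcal F .
\end{equation}
We show that \eqref{LLN} implies \eqref{dobrushin}.

\emph{Step 1: the excess mass.} Let $C_2\ge1$ be the density bound of Lemma~\ref{density} for $f_0$ and $R$, and put $K=54C_2$. Call a cube $I$ \emph{crowded} at time $s$ if $\nu_s(I)>K\eps^3$. There are at most $\eps^{-3}$ crowded cubes at any time. Define
\[
\nu'_s=\sum_{I\text{ crowded}}\Bigl(1-\frac{K\eps^3}{\nu_s(I)}\Bigr)\nu_s|_I .
\]
The measure $\nu_s-\nu'_s$ gives mass at most $K\eps^3$ to every cube. Since $l$ varies by a bounded factor over any cube of side $\eps$, we have $l*(\nu_s-\nu'_s)\le C[l]\le\Lambda$ for large $N$. Fix $t\in\{t_0,\dots,t_M\}$ and apply Proposition~\ref{sampling}. Put
\[
X=a_N(t)+\mu_0(B).
\]

\emph{Step 2: a bound on $m$.} Call particle $i$ \emph{good} if $z_i\notin B$ and $u_t(z_i)<1$. The other particles have total mass at most $X$. Let $s\le t$ and $n=\lfloor s/\tau\rfloor$. By \eqref{shadow}, a good particle satisfies
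\[
|Q_s|\le C/\eps,\qquad |Q_s-Q^y_{t_n}|\le\eps/2+C\tau/\eps<\eps,\qquad |P^y_{t_n}-p|\le R .
\]
Let $J$ be the number of crowded cubes that contain a good particle at time $s$. Let $U$ be the union of these cubes and their neighbours. It consists of at most $27J$ cubes, all inside $[-N,N]^3$. By \eqref{LLN} and Lemma~\ref{density}, the good particles in crowded cubes have total mass at most
\[
2C_2\cdot27J\eps^3+3\theta=KJ\eps^3+3\theta .
\]
The definition of $\nu'_s$ subtracts $K\eps^3$ for each crowded cube. Hence $\nu'_s(\R^3)\le X+3\theta$ and $m\le T(X+3\theta)$.

\emph{Step 3: closing the estimate.} We have $f_0(|z|>1/\eps)\le C\eps^2$ and $1/N\le\eps\le\theta$. Proposition~\ref{sampling}(ii) thus gives
\[
f_0(B)\le C(\log N)^{-1/2}X+C\theta .
\]
Part (i) gives
\[
a_N(t)\le\mu_0(u^y_t)+\mu_0(B)+\theta,\qquad f_0(u^y_t)\le a(t)+f_0(B)+2\theta .
\]
Applying \eqref{LLN} to $u^y_t$ and $\one_B$, we conclude that
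\[
X\le2a(t)+6f_0(B)+C\theta\le2a(t)+C(\log N)^{-1/2}X+C\theta .
\]
For large $N$ it follows that $a_N(t)\le X\le3a(t)+C\theta$. Since $a_N$ is nondecreasing, $a$ is Lipschitz and $\tau\le C\theta$, the bound on $a_N$ extends from the grid times to all $t\le T$. Proposition~\ref{stability} now gives \eqref{dobrushin}.\qed

\section{Proof of Theorem \ref{sharp}}

We first show that \eqref{VP} is not weakly continuous in the absence of a uniform entropy bound. All solutions in this section are the classical solutions of Theorem~\ref{exist}, with mass one.

\begin{Lemma}\label{clumps}
There are solutions $g^n$ and $g^\infty$, positive times $s_n\to0$, and $c>0$, such that $d(g^n_0,g^\infty_0)\to0$ and $d(g^n_{s_n},g^\infty_0)\ge c$.
\end{Lemma}

\begin{proof}
We use the following elementary bound, obtained by splitting the integral at distance $\ell$. If $\varrho\ge0$ has mass $m$ and $\varrho\le Cm\ell^{-3}$, then
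\begin{equation}\label{riesz}
|x|^{-j}*\varrho\le Cm\ell^{-j}\qquad(j=1,2).
\end{equation}

Let $\chi$ be a smooth probability density supported in the unit ball of $\R^3$, and set $g^\infty_0=\chi(q)\chi(p)$. For small $h>0$, let $m_i$ be the mass of $\chi$ in the cube of side $h$ centred at $x_i\in h\mathbb Z^3$. We keep only the indices with $m_i>0$. There are at most $Ch^{-3}$ of them, so $\sum m_i^2\ge ch^3$; also $m_i\le Ch^3$. We shall fix a large $S\ge1$, then a small $\kappa>0$, and let $h\to0$. The constants below are independent of these three parameters. Put $r=h^3/\kappa$ and
\[
g^h_0(q,p)=\sum_im_ir^{-3}\chi\Bigl(\frac{q-x_i}r\Bigr)\chi(p).
\]
Then $d(g^h_0,g^\infty_0)\to0$. We call the $i$-th summand, transported by the flow of $g^h$, the $i$-th clump.

We claim that all momenta on the support change by at most $1/S$ during $[0,Sr]$. As long as this holds, $|p|\le2$. Hence the $i$-th clump has spatial density at most $Cm_ir^{-3}$ and lies within $3Sr\le h/4$ of $x_i$. By \eqref{riesz} its own field is at most $Ch^3r^{-2}$. The other clumps contribute at most $C\sum_{j\ne i}h^3|x_i-x_j|^{-2}\le C$. The change of momentum is therefore at most $CS(\kappa+r)$. This is less than $1/S$ if $\kappa$ is a small multiple of $S^{-2}$ and $h$ is small. The claim follows by continuity.

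At time $Sr$, every point of the $i$-th clump thus satisfies $|q-x_i-Srp|\le3r$. For given $q$, this confines $p$ to a ball of radius $3/S$, so the spatial density $\varrho_i$ of the clump is at most $Cm_i(Sr)^{-3}$. Its self-energy $\iint\varrho_i(x)\varrho_i(x')/|x-x'|$ is then at most $Cm_i^2/(Sr)$, whereas initially it was at least $m_i^2/(2r)$. For large $S$, the sum of the self-energies drops by at least $\sum m_i^2/(4r)\ge c\kappa$. The interaction energy between different clumps changes by at most
\[
CSr\sum_{i\ne j}\frac{m_im_j}{|x_i-x_j|^2}\le CSr\to0 .
\]
Since $g^h_0$ and $g^\infty_0$ have the same kinetic energy, conservation of energy gives $\bigl|\int|p|^2(g^h_{Sr}-g^\infty_0)\dd z\bigr|\ge c\kappa$ for small $h$. On both supports $|p|^2$ agrees with the bounded Lipschitz function $4\wedge|p|^2$. Hence $d(g^h_{Sr},g^\infty_0)\ge c\kappa$. Let $h\to0$ along a sequence, with $s_n=Sr$.
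\end{proof}

\begin{Lemma}\label{fixedtime}
There are solutions $f^n$ and $f$, and numbers $t,c>0$, such that $d(f^n_0,f_0)\to0$ and $d(f^n_t,f_t)\ge2c$.
\end{Lemma}

\begin{proof}
If $d(g^n_{-t},g^\infty_{-t})\not\to0$ for some $t>0$, reverse the momenta and pass to a subsequence. Otherwise dominated convergence gives $\int_0^2d(g^n_{-t},g^\infty_{-t})\dd t\to0$. Since $g^\infty$ is continuous in time, also
\[
\int_1^2d(g^n_{s_n-t},g^\infty_{-t})\dd t\to0 .
\]
Along a subsequence, the integrand tends to zero for some $t\in[1,2]$. Take $f^n_0=g^n_{s_n-t}$ and $f_0=g^\infty_{-t}$. Then $f^n_t=g^n_{s_n}$ and $f_t=g^\infty_0$.
\end{proof}

Fix $n$. The entropy $H(f^n_0|g)$ relative to the Gaussian is finite. By Corollary~\ref{chaos}, applied to $f^n$, there is $N_n$ such that for all $N\ge N_n$ we have $H(f^n_0|g)\le L_N$ and
\[
(f^n_0)^{\otimes N}\bigl\{d(\mu_0,f^n_0)+d(\mu_t,f^n_t)>1/n\bigr\}\le1/n .
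\]
We may take $N_n$ strictly increasing. The laws $F^N=(f^n_0)^{\otimes N}$ for $N_n\le N<N_{n+1}$ then have all the required properties.\qed

\section{Smaller cut-offs, open questions}

The statement one would most like is Corollary~\ref{chaos} with no cut-off at all. We have not proved it. To our knowledge it is open on arbitrary time intervals even for independent data.

Our argument stops at $\delta=1/3$ because it uses about $\eps^{-3}$ kicks to imitate an arbitrary field to accuracy $\eps$, and the union bound requires this number to be much smaller than $N$. We never use the fact that the charges generating the field themselves obey Newton's equations when we count the possible kicks. Going below the interparticle distance seems to require dynamical information about the dense clumps that bounded entropy permits.

Two further questions remain. The restriction $\gamma<1-3\delta$ in Corollary~\ref{conc} comes from \eqref{count} and may be unnecessary. Also, we have identified the large deviation rate only at paths issuing from the initial data of regular solutions. A full large deviation principle would have to cover all initial densities of finite entropy.

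\end{document}
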